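\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\mathrm{e}}
\newcommand{\wG}{\widetilde G}
\DeclareMathOperator{\Var}{Var}

\title{Gaps between prime divisors via a short divisor sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sofos proved that the number of large gaps between the prime divisors of an
integer has Gaussian moments. We give a short proof whose only input about
primes is Mertens' estimate for $\sum_{p\leq x}1/p$. It uses no sieve theorem,
no Fourier inversion and no form of Stein's method. For moments of integer order
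it gives an error term that is in general best possible.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How often do two consecutive prime factors of an integer lie far apart? Write
$p_1(m)<\dots<p_{\omega(m)}(m)$ for the distinct primes dividing $m$. Their
typical spacing has order $1$ on the $\log\log$ scale, so for fixed $z\geq0$ one
studies
\[
\omega_z(m):=\#\{1\leq i<\omega(m):\log\log p_{i+1}(m)-\log\log p_i(m)>z\}.
\]
Erd\H os~\cite{Erdos} found that this function has normal order
$\e^{-z}\log\log m$, and Sofos~\cite[Theorem 1.1]{Sofos} proved that its centred
moments are asymptotically Gaussian. Sofos obtains a central limit theorem for a
random model by Stein's method, bounds the moments of the model combinatorially,
and returns to the integers through the fundamental lemma of the sieve.
De la Bret\`eche and Tenenbaum~\cite{BT} then gave a much shorter proof, the
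simplest earlier one that we know of. They evaluate the characteristic function
of $\omega_z$, invert it by the Berry--Esseen inequality, and reach the moments
through a further bound for the Laplace transform. We show that it is enough to
know Mertens' estimate and the number of multiples of $d$ up to $n$.

\begin{theorem}\label{thm:main}
Fix $z\geq0$, put $\gamma:=(1-2z\e^{-z})\e^{-z}$, and let
$\mu_r:=(2\pi)^{-1/2}\int_{\mathbb R}x^r\e^{-x^2/2}\,\mathrm dx$.
For each fixed integer $r\geq0$ we have, as $n\to\infty$,
\begin{equation}\label{eq:main}
\frac1n\sum_{1\leq m\leq n}
\left(\frac{\omega_z(m)-\e^{-z}\log\log n}{\sqrt{\gamma\log\log n}}\right)^{r}
=\mu_r+O_{r,z}\left(\frac1{\sqrt{\log\log n}}\right).
\end{equation}
For each fixed real $r\geq0$ the same formula holds with error term $o(1)$.
\end{theorem}

Note that $\gamma>0$, because $2z\e^{-z}\leq2/\e$. If $r$ is not an integer and
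$x<0$, then $x^r$ may be read as $|x|^r$ or through any fixed branch, with the
same choice on both sides. The theorem implies that the quantity in brackets
converges in law to a standard normal variable. In this limit law $\log\log n$
can be replaced by $\log\log m$, since the two differ by $O(1)$ for
$\sqrt n<m\leq n$. The case $z=0$ is the theorem of Erd\H os and Kac~\cite{EK}.

The idea is to write $\omega_z(m)+1$ as a signed count of those squarefree
divisors $d$ of $m$ whose prime factors lie close together, and to discard every
$d>n^{\varepsilon}$. For fixed $\varepsilon>0$ this costs only $O(1)$ in each
$L^k$-norm (Lemma~\ref{lem:cut}). What remains is a divisor sum so short that
its moments can be compared with those of the model term by term. This
observation replaces the sieve, and it is the step that we believe to be new for
this problem.

The other ingredients are known, and we include their proofs. The model and the
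computation of its mean and variance are those of
Sofos~\cite[\S\S2.1--2.2]{Sofos}. Comparing moments with a model follows
Billingsley's proof~\cite{Bil69} of the Erd\H os--Kac theorem. Our bound for the
cumulants of the model is a special case of an argument of
Janson~\cite[Lemma 4]{Janson}; for a recent use of cumulants in Erd\H os--Kac
problems see Miller~\cite{Miller}. Truncating an inclusion--exclusion formula is
an idea that goes back to Brun, and the way we bound the discarded terms is a
logarithmic form of Rankin's trick.

\begin{remark}[The error term]
The error term in~\cite{Sofos} is $o(1)$, and the one stated in the arXiv
version of~\cite{BT} is larger than that of~\eqref{eq:main} by a factor
$(\log\log\log n)^{1+r/2}$. No further gain is possible in general: the mean of
$\omega_0(m)$ over $m\leq n$ is $\log\log n+c-1+o(1)$, where $c=0.261\ldots$ is
Mertens' constant.
\end{remark}

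\begin{remark}[Related results]
The paper~\cite{BT} also gives rates of convergence for the distribution
function and for absolute moments of real order, and~\cite[\S3]{Sofos} contains
an analogue of the theorem for families of varieties. We do not treat these
complements.
\end{remark}

\section{The proof of Theorem~\ref{thm:main}}

\subsection{Setting up the model}

Throughout, $p$ and $q$ are primes, $n$ is large and $L:=\log\log n$. Implied
constants may depend on $z$ and on the orders $k,r,R$ of the moments in
question, but on nothing else. We write $\|X\|_k:=E[|X|^k]^{1/k}$, and for an
arithmetic function $f$ we put
\[
f^*:=\frac{f-\e^{-z}L}{\sqrt{\gamma L}}.
\]
Mertens' estimate is
\begin{equation}\label{eq:mertens}
\sum_{p\leq x}\frac1p=\log\log x+c+O\left(\frac1{\log x}\right)\qquad(x\geq2).
\end{equation}
By partial summation it implies that $\sum_p1/(p\log p)$ converges.

Let $I_p$ be the set of primes in $(p,p^{\exp(z)}]$, and define
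\[
\delta_p(m):=\mathbf 1_{p\mid m}\prod_{q\in I_p}(1-\mathbf 1_{q\mid m}),
\qquad G(m):=\sum_p\delta_p(m).
\]
Thus $G(m)$ counts the lower ends of the gaps counted by $\omega_z(m)$, together
with the largest prime factor of $m$ if $m>1$. In particular,
$|G-\omega_z|\leq1$.

We shall evaluate $G$ at two random integers. The first, $U$, is uniform on
$\{1,\dots,n\}$. The second is the model $M$, the product of a random set of
primes $p\leq n$ in which each $p$ is included independently with probability
$1/p$. The letter $N$ stands for either $U$ or $M$. In both cases $N$ has no
prime factor above $n$, and $P[d\mid N]\leq1/d$ for every $d\geq1$.

For integers $0\leq j\leq J:=\lceil L\rceil$ we introduce the windows and counts
\[
W_j:=\{q: j-1<\log\log q\leq j+z\},\qquad \nu_j(m):=\#\{q\in W_j:q\mid m\}.
\]
If $p\leq n$, then $j(p):=\lceil\log\log p\rceil$ lies in $[0,J]$ and
\begin{equation}\label{eq:local}
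\{p\}\cup I_p\subseteq W_{j(p)}.
\end{equation}
Both halves of the proof rest on the fact that a window contains few prime
factors of $N$.

\begin{lemma}\label{lem:window}
For each integer $k\geq1$ we have $\|4^{\nu_j(N)}\|_k\ll1$, uniformly in $j$
and $n$.
\end{lemma}

\begin{proof}
Multiplying out and using $P[d\mid N]\leq1/d$, we get
\[
E\big[4^{k\nu_j(N)}\big]
\leq E\prod_{q\in W_j}\big(1+4^k\mathbf 1_{q\mid N}\big)
\leq\prod_{q\in W_j}\Big(1+\frac{4^k}q\Big)
\leq\exp\Big(4^k\sum_{q\in W_j}\frac1q\Big).
\]
The last sum is $O(1)$ by~\eqref{eq:mertens}.
\end{proof}

\subsection{Moments of the model via cumulants}

\begin{lemma}\label{lem:var}
We have $E[G(M)]=\e^{-z}L+O(1)$ and $\Var[G(M)]=\gamma L+O(1)$.
\end{lemma}

\begin{proof}
Put $h_p:=E[\delta_p(M)]\leq1/p$, and let $p<q$. If $q\in I_p$, then
$\delta_p\delta_q=0$. Otherwise $\delta_p(M)$ and $\delta_q(M)$ involve disjoint
sets of primes and are independent. Hence
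\begin{equation}\label{eq:var}
E[G(M)]=\sum_{p\leq n}h_p,\qquad
\Var[G(M)]=\sum_{p\leq n}h_p\Big(1-h_p-2\sum_{q\in I_p}h_q\Big).
\end{equation}
By~\eqref{eq:mertens} we have $\sum_{q\in I_p}1/q=z+O(1/\log p)$. So for
$p\leq n^{\exp(-z)}$,
\[
h_p=\frac1p\prod_{q\in I_p}\Big(1-\frac1q\Big)
=\frac{\e^{-z}}p+O\Big(\frac1{p\log p}\Big).
\]
For $p\leq n^{\exp(-2z)}$ this applies also to every $q\in I_p$, giving
$\sum_{q\in I_p}h_q=z\e^{-z}+O(1/\log p)$. For such $p$ the summands
in~\eqref{eq:var} are therefore $\e^{-z}/p$ and $\gamma/p$ respectively, up to
$O(1/(p\log p))$. For $n^{\exp(-2z)}<p\leq n$ they are $O(1/p)$. Summing
by~\eqref{eq:mertens} proves both estimates.
\end{proof}

\begin{proposition}\label{prop:model}
For each integer $r\geq0$ we have $E[G^*(M)^r]=\mu_r+O(L^{-1/2})$.
\end{proposition}

\begin{proof}
Write $G(M)=Y_0+\dots+Y_J$, where $Y_j:=\sum_{p:\,j(p)=j}\delta_p(M)$.
By~\eqref{eq:local}, the variable $Y_j$ depends only on which primes of $W_j$
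divide $M$, and $0\leq Y_j\leq\nu_j(M)$. Consider the Taylor series at the
origin of
\[
K(t_0,\dots,t_J):=\log E\big[\exp(t_0Y_0+\dots+t_JY_J)\big].
\]
Fix $k\geq1$ and let $j_1\leq\dots\leq j_k$. To find the coefficient of
$t_{j_1}\cdots t_{j_k}$ we may set all other variables equal to zero. We make
two observations about this coefficient.
\begin{itemize}
\item It is $O(1)$. Indeed, expanding the exponential and the logarithm
expresses it as a polynomial in the mixed moments of $Y_{j_1},\dots,Y_{j_k}$ of
order at most $k$, and for given $k$ only finitely many polynomials occur. These
moments are $O(1)$ by H\"older's inequality and Lemma~\ref{lem:window}.
\item It vanishes if $j_{i+1}-j_i\geq z+1$ for some $i$. Indeed, the vectors
$(Y_{j_1},\dots,Y_{j_i})$ and $(Y_{j_{i+1}},\dots,Y_{j_k})$ then involve
disjoint sets of primes, so they are independent. The expectation factorises,
and its logarithm is a series in $t_{j_1},\dots,t_{j_i}$ plus a series in
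$t_{j_{i+1}},\dots,t_{j_k}$. Neither series contains our monomial.
\end{itemize}
Thus at most $(J+1)(z+2)^{k-1}\ll L$ monomials of degree $k$ occur in $K$, each
with a bounded coefficient. Setting every $t_j$ equal to $t$ gives
\[
\log E\big[\e^{tG(M)}\big]=\sum_{k\geq1}c_kt^k,\qquad c_k\ll L.
\]
Here $c_1=E[G(M)]$ and $c_2=\frac12\Var[G(M)]$. After centring and rescaling,
Lemma~\ref{lem:var} yields
\[
E\big[\e^{tG^*(M)}\big]=\e^{t^2/2}\exp\Big(\sum_{k\geq1}\varepsilon_kt^k\Big),
\]
with $\varepsilon_1\ll L^{-1/2}$, $\varepsilon_2\ll L^{-1}$ and
$\varepsilon_k\ll L^{1-k/2}\leq L^{-1/2}$ for $k\geq3$. Now compare the
coefficients of $t^r$ in this identity of power series. Only
$\varepsilon_1,\dots,\varepsilon_r$ enter, and
$\e^{t^2/2}=\sum_{r\geq0}\mu_rt^r/r!$, so the result follows.
\end{proof}

\subsection{From the model to the integers}

Let $\mathcal D$ be the set of squarefree $d>1$ all of whose prime factors lie
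in $\{p\}\cup I_p$, where $p$ is the least prime factor of $d$. Multiplying out
the product that defines $\delta_p$ and summing over $p$, we obtain
\[
G(m)=\sum_{d\in\mathcal D,\ d\mid m}(-1)^{\omega(d)-1}.
\]
Fix an even integer $R\geq2$, and shorten this sum by setting
\[
D:=n^{1/(2R)},\qquad
\wG(m):=\sum_{\substack{d\in\mathcal D,\ d\mid m\\ d\leq D}}(-1)^{\omega(d)-1}.
\]

\begin{lemma}\label{lem:cut}
For $N=U$ and for $N=M$ we have $\|G(N)-\wG(N)\|_R\ll1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:local}, each $d\in\mathcal D$ that divides $N$ is composed of
primes from a single window $W_j$. For given $j$, the integer $N$ has
$2^{\nu_j(N)}$ squarefree divisors composed of primes from $W_j$, and each of
them satisfies $\log d\leq\nu_j(N)\e^{j+z}$. Since $\nu2^\nu\leq4^\nu$, it
follows that
\[
|G(N)-\wG(N)|\leq\sum_{d\in\mathcal D,\ d\mid N}\frac{\log d}{\log D}
\leq\frac1{\log D}\sum_{j=0}^J\e^{j+z}\,4^{\nu_j(N)}.
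\]
By Minkowski's inequality and Lemma~\ref{lem:window}, the norm of the right-hand
side is
\[
\ll\frac{\e^{J}}{\log D}\ll\frac{\log n}{\log D}=2R.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:match}
For integers $0\leq r\leq R$ we have
$E[\wG^*(U)^r]=E[\wG^*(M)^r]+O(n^{-1/2})$.
\end{lemma}

\begin{proof}
The function $\wG(m)-\e^{-z}L$ is a linear combination of the indicators
$\mathbf 1_{d\mid m}$ with $d\leq D$ squarefree, the constant term corresponding
to $d=1$. The absolute values of the coefficients sum to at most $D+L$. A
product of such indicators is the indicator for the least common multiple. Hence
the $r$-th power is a combination of the $\mathbf 1_{d\mid m}$ with
$d\leq D^r\leq\sqrt n$ squarefree, and the absolute values of its coefficients
sum to at most $(D+L)^r\ll\sqrt n$. For each such $d$,
\[
P[d\mid U]-P[d\mid M]=\frac{\lfloor n/d\rfloor}n-\frac1d\ll\frac1n.
\]
Summing over $d$ and dividing by $(\gamma L)^{r/2}\gg1$ proves the lemma.
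\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Call a random variable $X$, depending on $n$, \emph{good} if
\[
E[X^r]=\mu_r+O(L^{-1/2})\qquad(r=0,1,\dots,R).
\]
If $X$ is good and $\|X'-X\|_R\ll L^{-1/2}$, then $X'$ is good. Indeed,
$\|X\|_R\ll1$ because $R$ is even, so for $r\leq R$ the binomial theorem and
H\"older's inequality give
\[
\big|E[(X')^r]-E[X^r]\big|
\leq\sum_{i=1}^r\binom ri\|X\|_R^{r-i}\,\|X'-X\|_R^i\ll L^{-1/2}.
\]
Now $G^*(M)$ is good by Proposition~\ref{prop:model}. Hence $\wG^*(M)$ is good
by Lemma~\ref{lem:cut}, and so is $\wG^*(U)$ by Lemma~\ref{lem:match}. A second
use of Lemma~\ref{lem:cut}, together with $|G-\omega_z|\leq1$, shows that
$\omega_z^*(U)$ is good. As $R$ was an arbitrary positive even integer, this
proves~\eqref{eq:main}.

Real exponents follow from two textbook facts. First, if every integer moment of
a sequence of random variables tends to that of a standard normal variable $Z$,
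then the sequence converges in law to $Z$~\cite[Theorem 30.2]{BilPM}. Thus
$\omega_z^*(U)\to Z$ in law, and by continuity $\omega_z^*(U)^r\to Z^r$ in law
for each real $r\geq0$. Secondly, convergence in law together with bounded
second moments implies convergence of the
means~\cite[Theorem 25.12 and its corollary]{BilPM}. Since
$E[|\omega_z^*(U)|^{2r}]\ll1$, by~\eqref{eq:main} with an even exponent
exceeding $2r$, this applies to the real and imaginary parts of
$\omega_z^*(U)^r$. We conclude that $E[\omega_z^*(U)^r]\to\mu_r$.\qed

\end{document}
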